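\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}

\begin{document}

\title{Vanishing of the signature for closed 4-manifolds with a volume preserving geodesible vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
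Every closed oriented manifold of odd dimension carries a non singular volume preserving vector field whose orbits are geodesics of some Riemannian metric. We show that in even dimension the vanishing of the Euler characteristic is not enough for such a vector field to exist: a closed oriented 4-manifold that carries one has signature zero. In particular $\CP^2\#\CP^2\#2(\Sp^1\times\Sp^3)$ has non singular vector fields, but no metric on it admits a non singular steady Euler flow with constant Bernoulli function. We also determine which connected sums of copies of $\CP^2$, $\overline{\CP}{}^2$ and $\Sp^1\times\Sp^3$ carry such a vector field.
\end{abstract}

\section{Introduction}

In the 1970s H. Gluck asked which closed manifolds can be filled by geodesics, when one is free to choose the metric \cite{gluck1,gluck2}. The Euler characteristic has to vanish, and the problem is whether there is any other obstruction. This paper concerns the volume preserving form of the problem. Manifolds will be connected, and vector fields, metrics and volume forms will be of class $C^\infty$.

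\begin{definition}
A non singular vector field $X$ on a closed oriented manifold $M$ is geodesible if its orbits are, up to parameterization, geodesics of some Riemannian metric. It is volume preserving if its flow leaves some volume form invariant.
\end{definition}

By results of A. W. Wadsley \cite{wadsley} and D. Sullivan \cite{sullivan}, $X$ is geodesible exactly when, after multiplying it by a positive function, one can find a 1-form $\alpha$ with
\begin{equation}\label{geod}
\alpha(X)=1,\qquad \iota_Xd\alpha=0.
\end{equation}
The volume preserving geodesible vector fields are the non singular steady solutions of the Euler equations with constant Bernoulli function, for some metric. Our results are the following.

\begin{Theorem}\label{thmA}
If a closed oriented 4-manifold carries a volume preserving geodesible vector field, then its signature is zero.
\end{Theorem}

\begin{Theorem}\label{thmB}
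For integers $p,q,k\geq0$, the manifold $p\,\CP^2\,\#\,q\,\overline{\CP}{}^2\,\#\,k(\Sp^1\times\Sp^3)$ carries a volume preserving geodesible vector field if and only if $p=q=k-1$.
\end{Theorem}

The manifolds $\CP^2\#\CP^2\#2(\Sp^1\times\Sp^3)$ and $K3\#12(\Sp^1\times\Sp^3)$ have Euler characteristic zero and non zero signature. Hence the volume preserving problem has a negative answer: the Euler characteristic is not the only obstruction. To our knowledge no other obstruction was known in any dimension. The invariant volume is essential in the proof, and we do not decide whether these two manifolds carry geodesible vector fields without one.

The table places the theorems among the known existence results, for $M$ closed and oriented.

\medskip
\noindent{\small
\begin{tabularx}{\textwidth}{|c|X|X|}
\hline
$\dim M$ & {\bf Geodesible} & {\bf Geodesible and volume preserving}\\ \hline
odd & (1) There are examples on every $M$. & (2) There are examples on every $M$, in every homotopy class of non singular vector fields.\\ \hline
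4 & (3) There are examples on every open book whose binding is a union of tori. & (4) The same holds. \newline (5) The signature must vanish (theorem \ref{thmA}).\\ \hline
\end{tabularx}}
\medskip

Statement (1) was announced by Gluck and proved by B. Hajduk and R. Walczak \cite{hw}. They extend a geodesible vector field from the binding of an open book to the whole manifold, which also gives (3). Statements (2) and (4) are due to R. Cardona \cite{cardona}. Two cases of (5) are classical. If $\alpha$ is closed, $M$ fibers over the circle by D. Tischler's theorem \cite{tischler}, and mapping tori have signature zero. If $X$ is a Killing field, the conclusion follows from R. Bott's residue formula \cite{bott}.

Here is the idea of the proof. When $\alpha$ is closed, $d_\tau=d+\tau\alpha\wedge$ is the deformed differential of S. P. Novikov and E. Witten \cite{novikov,witten}. Its cohomology vanishes for large real $\tau$, hence for generic complex $\tau$, and its vanishing for one imaginary $\tau$ forces the signature to be zero. This use of a complex twisting parameter is familiar from C. H. Taubes' work on periodic ends \cite{taubes}. In general $d_\tau^2=\tau\,d\alpha\wedge$ is not zero. In dimension four the defect can be corrected by one function $f$, which solves a transport equation $(X+\tau)f=u$. The difficulty is that the spectrum of $X$ may fill the imaginary axis. We replace $X$ by operators whose spectrum has gaps, and a second vector field commuting with $X$ makes the resulting error small. If the signature is not zero, a certain determinant is then small on much of the axis. An upper bound for this determinant shows that it is small off the axis too, and this is a contradiction.

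Section \ref{sec:geod} contains examples and the facts about the flow that we need. In section \ref{sec:system} we set up the linear system that replaces the twisted complex, and in section \ref{sec:axis} we study it for imaginary $\tau$. The theorems are proved in section \ref{sec:proofs}.

\section{Geodesible vector fields on 4-manifolds}\label{sec:geod}

For a metric $g$ and a vector field $X$, the form $\alpha=\iota_Xg$ satisfies
$$
\iota_Xd\alpha=g(\nabla_XX,\cdot)-\tfrac12\,d|X|^2.
$$
So a unit vector field has geodesic orbits exactly when $\iota_Xd\alpha=0$. The same identity turns the steady Euler equation $\nabla_XX=-\operatorname{grad}P$ into $\iota_Xd\alpha=-d(P+\frac12|X|^2)$. Thus a non singular solution with constant Bernoulli function $P+\frac12|X|^2$ satisfies (\ref{geod}) after division by $\alpha(X)$. Rescaling is harmless for the volume: if $X$ preserves $\mu$ and $h>0$, then $hX$ preserves $\mu/h$.

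The basic volume preserving examples in dimension four are these.

\begin{enumerate}
\item {\it Suspensions} of volume preserving diffeomorphisms of 3-manifolds. Here $\alpha$ is closed.

\item {\it Non singular Killing fields}, and {\it Reeb fields} of a contact 3-manifold, pulled back to its product with a circle.

\item {\it Open books whose binding is a union of tori} \cite{hw,cardona}. Take coordinates $(x_1,x_2,r,\theta)$ on a neighborhood $\mathbb T^2\times\mathbb D^2$ of a component of the binding. Choose non decreasing functions $h_1(r),h_2(r)$, equal to $0$ near $r=0$ and to $1$ near $r=1$, with $h_2=\frac12$ on the support of $h_1'$. Put
$$
\alpha=(1-h_1)\,dx_1+h_1\,d\theta,\qquad X=(1-h_2)\,\partial_{x_1}+h_2\,\partial_\theta .
$$
Then $\alpha(X)>0$, $\iota_Xd\alpha=0$, and $X$ preserves the standard volume. By Moser's theorem we may assume that the monodromy preserves a volume form of the page which is the standard one near the boundary. Extend $X$ by the suspension and $\alpha$ by $d\theta$.
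\end{enumerate}

From now on $M$ is a closed oriented 4-manifold, and $X$ satisfies (\ref{geod}) and preserves a positive volume form $\mu$. Its flow is $\phi_s$. Fix a metric with $\iota_Xg=\alpha$, rescaled on $\ker\alpha$ so that its volume form is $\mu$. The orbits are then geodesics of unit speed. Put $\omega=d\alpha$ and define a vector field $W$, which may have zeros, by
$$
\iota_W\mu=\alpha\wedge\omega .
$$
In dimension three, comparing $d\alpha$ with the invariant volume yields a first integral of $X$ (see section 3 of \cite{rechtman}). Here it yields a symmetry.

\begin{lemma}\label{lem:W}
The vector field $W$ preserves $\mu$ and commutes with $X$. Moreover $\alpha(W)=0$, $\iota_W\omega=0$, and any two 1-forms $\eta,\eta'$ satisfy
\begin{equation}\label{wedge}
\eta\wedge\eta'\wedge\omega=\big(\eta(W)\eta'(X)-\eta(X)\eta'(W)\big)\mu .
\end{equation}
\end{lemma}

\begin{proof}
The 4-form $\omega\wedge\omega$ is killed by $\iota_X$, so it is zero. Hence $\iota_W\mu$ is closed. The flow of $X$ preserves $\alpha$ and $\mu$, so it preserves $W$. Next, $\alpha(W)\mu=\alpha\wedge\iota_W\mu=0$. Finally $\omega=\iota_X\iota_W\mu$, which gives the last two assertions.
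\end{proof}

Functions and forms will have complex coefficients. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product, linear in the first variable, and $H^s$ for the Sobolev spaces. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm, and $\|\cdot\|_2,\|\cdot\|_4$ denote Schatten norms of operators. On $L^2(M)$, the operators $X$ and $W$ with their maximal domains are the skew-adjoint generators of two commuting unitary groups.

For $\tau\in\C$ let $d_\tau=d+\tau\alpha\wedge$. Then
\begin{equation}\label{cartan}
d_\tau^2=\tau\,\omega\wedge,\qquad d_\tau\iota_X+\iota_Xd_\tau=L_X+\tau .
\end{equation}

\begin{lemma}\label{lem:stokes}
Let $\tau=it$ with $t$ real. Let $a$ be a 1-form of class $H^1$ and let $f,Xf,Wf\in L^2(M)$. Then $\beta=d_\tau a-\tau f\omega$ satisfies
$$
\int_M\beta\wedge\bar\beta=2t\,\im\big\langle a(W)-Wf,\ a(X)-(X+\tau)f\big\rangle .
$$
\end{lemma}

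\begin{proof}
By Friedrichs' mollifier lemma we may assume that $a$ and $f$ are smooth. Put $\eta=a-d_\tau f$, so that $\beta=d_\tau\eta$ and $\bar\beta=d_{-\tau}\bar\eta$. We have
$$
d(\eta\wedge\bar\beta)=d_\tau\eta\wedge\bar\beta-\eta\wedge d_{-\tau}\bar\beta=\beta\wedge\bar\beta+\tau\,\eta\wedge\bar\eta\wedge\omega .
$$
Stokes' theorem and (\ref{wedge}) give $\int\beta\wedge\bar\beta=2t\im\langle\eta(W),\eta(X)\rangle$, which is the formula.
\end{proof}

Let $(e_j)$ be an orthonormal basis of $L^2(M)$ with $(1+\Delta)e_j=\lambda_j^2e_j$ and $\lambda_j\geq1$. For $N\geq1$ let $P_N$ be the orthogonal projection onto the span of the $e_j$ with $\lambda_j\leq N$. Its rank is at most $CN^4$ by Weyl's law. Put
$$
B=(1+\Delta)^{-3/4}.
$$
This is an isomorphism $H^s\to H^{s+3/2}$ for every $s$, and $\int Bf\,\mu=\int f\mu$. Weyl's law gives
\begin{equation}\label{schatten}
\|B\|_4<\infty,\qquad \|B(1-P_N)\|_4\leq CN^{-1/2}.
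\end{equation}

\begin{lemma}\label{lem:weyl}
For $N\geq2$ we have $\|(X+1)^{-1}BP_N\|_2^2\leq C\log N$.
\end{lemma}

\begin{proof}
The left side is $\sum_{\lambda_j\leq N}\lambda_j^{-3}\|(X+1)^{-1}e_j\|^2$. By a dyadic decomposition it suffices to prove
\begin{equation}\label{count}
\sum_{\lambda_j\leq N}\|(X+1)^{-1}e_j\|^2\leq CN^3 .
\end{equation}
The spectral theorem gives $\|(X+1)^{-1}e\|^2=\frac12\int_\R e^{-|s|}\langle e\circ\phi_s,e\rangle\,ds$. Let $k_N$ be the kernel of $\exp(-\Delta/N^2)$. The sum in (\ref{count}) is then at most
$$
C\int_M\int_\R e^{-|s|}\,k_N(\phi_sx,x)\,ds\,\mu(x).
$$
We use the Gaussian bound $k_N(x,y)\leq CN^4\exp(-N^2\dist(x,y)^2/C)$, see \cite{cly}. Cut $\R$ into closed intervals $I$ of a fixed length smaller than the injectivity radius. For $s,s'\in I$ we have $\dist(\phi_sx,\phi_{s'}x)=|s-s'|$. If $s_0$ minimizes $\dist(\phi_sx,x)$ on $I$, it follows that $\dist(\phi_sx,x)\geq|s-s_0|/2$ on $I$. Hence $\int_Ik_N(\phi_sx,x)\,ds\leq CN^3$, uniformly in $x$ and $I$. Summing over $I$ proves (\ref{count}).
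\end{proof}

\section{A linear system attached to the flow}\label{sec:system}

On 1-forms the operator $L_X+L_X^*$ has order zero. Fix
$$
\tau_0=1+\|L_X+L_X^*\|,\qquad \Lambda=4\tau_0\big(1+\sup|\omega|\big).
$$
Then $\re\langle(L_X+\tau_0)\eta,\eta\rangle\geq\|\eta\|^2$ for smooth 1-forms. By Friedrichs' lemma,
\begin{equation}\label{coercive}
\|\eta\|\leq\|(L_X+\tau_0)\eta\|
\end{equation}
whenever $\eta$ and $L_X\eta$ are in $L^2$. Also $\phi_s^*$ has norm at most $e^{(\tau_0-1)|s|}$ on square integrable 1-forms, and therefore on $H^1(M)$. So the resolvent $(X+\tau_0)^{-1}=\int_0^\infty e^{-\tau_0s}\phi_{-s}^*\,ds$ preserves $H^1(M)$.

Let $\Pi$ be the spectral projection of the Hodge Laplacian for the interval $[0,\Lambda^2]$, and let $G=d^*\Delta^{-1}(1-\Pi)$. Then
$$
dG+Gd=1-\Pi,\qquad \|G\|\leq1/\Lambda .
$$
Let $\cC$ be the space of coclosed 1-forms in the image of $\Pi$. Let $\cE=\cE^+\oplus\cE^-$ be the space of 2-forms in the image of $\Pi$, split into self-dual and anti-self-dual parts. The signature $\sigma(M)$ enters the proof only through the next count.

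\begin{lemma}\label{lem:index}
$\dim\cC-\dim\cE^--1=\sigma(M)/2$.
\end{lemma}

\begin{proof}
Let $m$ be the dimension of the space of coexact forms in $\cC$, so $\dim\cC=b_1+m$. The exact forms in $\cE$ make up a space of dimension $m$, and the Hodge star exchanges them with the coexact ones. Hence $\dim\cE^-=b_2^-+m$. Now $b_1-b_2^--1=(\sigma(M)-\chi(M))/2$, and $\chi(M)=0$ because $X$ is non singular.
\end{proof}

The unknowns of our system are pairs $(c,f)$ in the Hilbert space $\cH=\cC\oplus L^2(M)$. Put $A\eta=G(\alpha\wedge\eta)$ for a 1-form $\eta$, and $Vf=G(f\omega)$ for a function $f$. These are pseudodifferential operators of order $-1$; we refer to \cite{shubin} for the calculus. For $|\tau|<4\tau_0$ the operator $1+\tau A$ is invertible on $L^2$. It is then invertible on each $H^s$, since it is Fredholm of index zero and its kernel consists of smooth forms. For such $\tau$ we attach to $(c,f)$ the forms
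\begin{equation}\label{defa}
a=(1+\tau A)^{-1}(c+\tau Vf)\in H^1,\qquad \beta=d_\tau a-\tau f\omega\in L^2 .
\end{equation}
From here on, $a$ and $\beta$ always denote these linear functions of $(c,f)$.

\begin{lemma}\label{lem:hodge}
We have $d^*a=0$, $\Pi a=c$ and $\beta=\Pi\beta+Gd\beta$. Moreover
$$
\int_M\beta\wedge\bar\beta=\|(\Pi\beta)^+\|^2-\|(\Pi\beta)^-\|^2 .
$$
\end{lemma}

\begin{proof}
The first two assertions follow from $a=c+\tau G(f\omega-\alpha\wedge a)$. They give $Ga=0$ and $Gda=a-c$. Hence $G\beta=0$, which proves the third. The form $\beta-\Pi\beta$ is thus coexact and its Hodge star is exact, so these two forms are orthogonal. Both are orthogonal to $\cE$. Therefore $\langle\beta,*\beta\rangle=\langle\Pi\beta,*\Pi\beta\rangle$.
\end{proof}

The form $a$ is one derivative more regular than $f$. We now show that its components along $X$ and $W$ gain a second derivative, and that the leading part of $a(X)$ is $\tau$ times a self-adjoint operator.

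\begin{lemma}\label{lem:symbol}
There are a self-adjoint pseudodifferential operator $K$ of order $-2$ on $L^2(M)$ with $\|K\|\leq\frac12$, and bounded operators
$$
\ell(\tau):\cC\to L^2(M),\qquad Z(\tau):L^2(M)\to L^2(M),\qquad Q(\tau):\cH\to\cE,
$$
holomorphic in $|\tau|<4\tau_0$, such that
\begin{equation}\label{aX}
a(X)=\tau Kf+B\big(\ell(\tau)c+\tau Z(\tau)Bf\big),\qquad \Pi\beta=Q(\tau)(c,Bf).
\end{equation}
Furthermore, for $|\tau|\leq2\tau_0$,
\begin{equation}\label{half}
\|a(X)\|_{H^{1/2}}+\|a(W)\|_{H^{1/2}}\leq C\,\|(c,Bf)\| .
\end{equation}
\end{lemma}

\begin{proof}
Identify vectors and covectors by the metric. The principal symbol of $V$ is $-i|\xi|^{-2}\iota_\xi\omega$. Since $\iota_X\omega=\iota_W\omega=0$, the operators $\iota_XV$ and $\iota_WV$ have order $-2$. The symbol of order $-2$ of $\iota_XAV$ is
$$
-|\xi|^{-4}\,\iota_X\iota_\xi(\alpha\wedge\iota_\xi\omega)=-|\xi|^{-4}\,\alpha(\xi)\,\iota_X\iota_\xi\omega=0,
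$$
so $\iota_XAV$ has order $-3$.

We claim that the principal symbol of the scalar operator $\iota_XV$ is real. Work in local coordinates and real frames. For a differential operator with real coefficients, and for the parametrix of $\Delta$, each homogeneous term of the full symbol is a rational function of $i\xi$ with real coefficients. The composition formula preserves this property, so $\iota_XV$ has it. Such a function is real when its degree is even, and this proves the claim.

It follows that $\iota_XV$ differs from its self-adjoint part by an operator of order $-3$. The self-adjoint part is compact. It has finitely many eigenvalues of modulus greater than $\frac12$, and their eigenfunctions are smooth. Subtract the corresponding smoothing operator of finite rank, and call the result $K$. Then $\iota_XV-K$ has order $-3$.

Now expand
$$
a=(1+\tau A)^{-1}c+\tau\big(V-\tau AV+\tau^2A^2(1+\tau A)^{-1}V\big)f .
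$$
The operator
$$
\iota_XV-K-\tau\,\iota_XAV+\tau^2\iota_XA^2(1+\tau A)^{-1}V
$$
is bounded from $H^{-3/2}$ to $H^{3/2}$ and holomorphic in $\tau$, so it can be written as $BZ(\tau)B$. With $\ell(\tau)=B^{-1}\iota_X(1+\tau A)^{-1}$ we get the formula for $a(X)$. The expansion also shows that $a(X)$ and $a(W)$ are bounded in $H^{1/2}$ by $C(\|c\|+\|f\|_{H^{-3/2}})$, which is (\ref{half}). Finally, $(c,f)\mapsto\beta$ is a holomorphic family of bounded operators from $\cC\oplus H^{-3/2}$ to $H^{-3/2}$, and $\Pi$ is smoothing. This gives $Q(\tau)$.
\end{proof}

We couple $f$ to $a$ by the transport equation
\begin{equation}\label{transport}
(X+\tau)f=a(X).
\end{equation}

\begin{proposition}\label{prop:generic}
There are a linear map $J:\cE\oplus\C\to\cC$ and a countable set $\Sigma\subset\C$ with the following property. Let $\re\tau>0$, $|\tau|<2\tau_0$ and $\tau\notin\Sigma$. If $(c,f)\in\cH$ satisfies (\ref{transport}) and $J(\Pi\beta,\int f\mu)=0$, then $(c,f)=0$.
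\end{proposition}

\begin{proof}
Take first $\tau=\tau_0$. For $c=0$, the operator $f\mapsto(X+\tau_0)^{-1}a(X)$ has norm at most $\frac43\sup|\omega|/\Lambda<1$. So for each $c\in\cC$ equation (\ref{transport}) has exactly one solution $f$. We claim that the resulting linear map $c\mapsto(\Pi\beta,\int f\mu)$ is injective.

Suppose that $\Pi\beta=0$ and $\int f\mu=0$. Since $a(X)\in H^1$, we have $f\in H^1$. The form $\eta=a-d_{\tau_0}f$ is in $L^2$, and it satisfies $\eta(X)=0$ and $d_{\tau_0}\eta=\beta$. By (\ref{cartan}),
$$
(L_X+\tau_0)\eta=\iota_X\beta,\qquad d\beta=\tau_0(\omega\wedge\eta-\alpha\wedge\beta).
$$
The first equation and (\ref{coercive}) give $\|\eta\|\leq\|\beta\|$. The second then gives $\|d\beta\|\leq\frac\Lambda4\|\beta\|$. As $\beta=Gd\beta$ and $\|G\|\leq1/\Lambda$, we get $\beta=0$, and so $\eta=0$. Thus $a=df+\tau_0f\alpha$. Since $a$ is coclosed,
$$
0=\re\langle a,df\rangle=\|df\|^2+\tau_0\re\langle f,Xf\rangle=\|df\|^2 .
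$$
Hence $f=0$, $a=0$ and $c=\Pi a=0$, which proves the claim.

Let $J$ be a left inverse of this injective map. On the half disc $\re\tau>0$, $|\tau|<2\tau_0$, the operators
$$
(c,f)\longmapsto\Big(J\big(\Pi\beta,\textstyle\int f\mu\big),\ f-(X+\tau)^{-1}a(X)\Big)
$$
form a holomorphic family of compact perturbations of the identity of $\cH$. The one at $\tau_0$ is injective. By the analytic Fredholm theorem they are invertible outside a discrete subset $\Sigma$ of the half disc.
\end{proof}

\section{Approximate solutions on the imaginary axis}\label{sec:axis}

Let $D=-iX$, a self-adjoint operator on $L^2(M)$. As in the proof of the Weyl--von Neumann theorem, we round its spectrum. For an integer $n\geq2$ put
$$
D_n=\tfrac1n\lfloor nD\rfloor,\qquad X_n=iD_n+n^{-4}.
$$
Then $\|X_n-X\|\leq2/n$, and the spectrum of $D_n$ lies in $\frac1n\Z$. Bounded functions of $D$ commute with the flow of $W$, so they preserve the domain of $W$ and commute with $W$. We replace (\ref{transport}) by
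\begin{equation}\label{transportn}
(X_n+\tau)f=a(X).
\end{equation}
Let $\Gamma_n=\{t\in[0,2]:\dist(nt,\Z)\geq\frac14\}$. Constants denoted by $C$ do not depend on $n$ or $\tau$.

\begin{proposition}\label{prop:axis}
Assume that $\sigma(M)>0$. There are closed sets $I_n\subset\Gamma_n$, with $\Gamma_n\setminus I_n$ of Lebesgue measure at most $Cn^{-1/4}$, for which the following holds. For each $t\in I_n$, equation (\ref{transportn}) with $\tau=it$ has a non zero solution $(c,f)$ such that
$$
\int_Mf\mu=0,\qquad \|\Pi\beta\|\leq Cn^{-1/32}\,\|(c,Bf)\| .
$$
\end{proposition}

\begin{proof}
Let $t\in\Gamma_n$ and $\tau=it$. Put $R=(X_n+it)^{-1}$ and $E_t=(X_n-X)R$. Then $\|R\|\leq4n$ and $\|E_t\|\leq8$. The operator
$$
\cC\oplus L^2(M)\to\cE^-\oplus\C\oplus L^2(M),\qquad (c,f)\mapsto\Big((\Pi\beta)^-,\ \textstyle\int f\mu,\ f-R\,a(X)\Big)
$$
is a compact perturbation of $(c,f)\mapsto(0,0,f)$. By lemma \ref{lem:index} its index is $\sigma(M)/2>0$. Choose $(c,f)$ in its kernel with $\|(c,Bf)\|=1$.

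Write $u=a(X)$ and $v=a(W)$. By (\ref{half}) both have norm at most $C$ in $H^{1/2}$. From $f=Ru$ we get $\|f\|\leq Cn$. Then (\ref{defa}) gives $\|u\|_{H^1}\leq Cn$, and so $Wf=RWu$ has norm at most $Cn^2$. Also
$$
u-(X+\tau)f=(X_n-X)f=E_tu .
$$
Since $(\Pi\beta)^-=0$, lemmas \ref{lem:stokes} and \ref{lem:hodge} give
$$
\|\Pi\beta\|^2=2t\,\im\Big(\langle v,E_tu\rangle-\langle Wf,i(D_n-D)f\rangle-n^{-4}\langle Wf,f\rangle\Big).
$$
The middle product is real, because $W$ and $i(D_n-D)$ are skew-adjoint and commute. The last term has modulus at most $C/n$. Splitting $u$ with $P_N$, we obtain for every $N\geq1$
\begin{equation}\label{small}
\|\Pi\beta\|^2\leq C\big(\|E_tP_N\|_2+N^{-1/2}+n^{-1}\big).
\end{equation}

It remains to average over $t$. For a unit vector $e$, the spectral theorem and Fubini's theorem give
$$
\int_{\Gamma_n}\|E_te\|^2\,dt\leq\frac4{n^2}\int_{|s|\geq1/(4n)}\frac{ds}{s^2}=\frac{32}n .
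$$
Take $N=n^{1/8}$. Then $P_N$ has rank at most $Cn^{1/2}$, so $\int_{\Gamma_n}\|E_tP_N\|_2^2\,dt\leq Cn^{-1/2}$. Let $I_n$ be the set of $t\in\Gamma_n$ with $\|E_tP_N\|_2\leq n^{-1/8}$. By Chebyshev's inequality, $\Gamma_n\setminus I_n$ has measure at most $Cn^{-1/4}$. For $t\in I_n$, inequality (\ref{small}) gives $\|\Pi\beta\|^2\leq Cn^{-1/16}$.
\end{proof}

\section{Proofs of theorems \ref{thmA} and \ref{thmB}}\label{sec:proofs}

We will show that the conclusions of propositions \ref{prop:generic} and \ref{prop:axis} are incompatible. The tool is the regularized determinant $\det_2$, whose properties can be found in section XI.6 of \cite{ds} and chapter 9 of \cite{simon}.

\begin{theorem}[Carleman]\label{thm:carleman}
The function $S\mapsto\det_2(1-S)$ is holomorphic on the space of Hilbert--Schmidt operators. It is non zero exactly when $1-S$ is invertible. It satisfies $|\det_2(1-S)|\leq\exp(\frac12\|S\|_2^2)$ and, when $1-S$ is invertible,
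$$
|{\det}_2(1-S)|\cdot\|(1-S)^{-1}\|\leq\exp\big(\tfrac12+\tfrac12\|S\|_2^2\big).
$$
\end{theorem}

\subsection{Choice of a half disc}

Set
$$
C_0=1+2\max_{|\tau|\leq2}\|Z(\tau)\|,\qquad \kappa=\frac1{256\,C_0^2}.
$$
For $\re\tau>0$ define
$$
U_n(\tau)=\frac{\re\tau}{\log n}\,\big\|(X+\tau)^{-1}BP_{n^8}\big\|_2^2=\frac1{\log n}\sum_{\lambda_j\leq n^8}\re\big\langle(X+\tau)^{-1}Be_j,Be_j\big\rangle .
$$
These are positive harmonic functions, and the sequence $U_n(1)$ is bounded by lemma \ref{lem:weyl}. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function $U\geq0$. From now on $n$ runs through this subsequence.

By Fatou's theorem, the limit $U^*(\rho)=\lim_{\epsilon\to0^+}U(\epsilon+i\rho)$ exists for almost every real $\rho$, and $U^*$ is locally integrable (see chapter I of \cite{garnett}). Since $1/\rho$ is not integrable at $0$, we can fix $\rho\in(0,1)$ where the limit exists and $\rho\,U^*(\rho)<\kappa$. Let
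$$
\Omega=\{\tau:\re\tau>0,\ |\tau|<2\rho\}.
$$
As $\epsilon\to0$, the harmonic measure of $\Omega$ seen from $\epsilon+i\rho$ concentrates at $i\rho$. So we can fix $\tau_1=\epsilon+i\rho\in\Omega$, with harmonic measure $\nu$ on $\partial\Omega$, such that
$$
\tau_1\notin\Sigma,\qquad \rho\,U(\tau_1)<\kappa,\qquad \nu\big(i[\rho/2,3\rho/2]\big)\geq\tfrac23 .
$$
Constants denoted by $C'$ may depend on $\rho$ and $\epsilon$, but not on $n$ or on $\tau\in\overline\Omega$.

\subsection{A Hilbert--Schmidt estimate}

Because $K$ is self-adjoint, the real part of $X_n+\tau(1-K)+\rho B^2$ is the bounded operator $n^{-4}+(\re\tau)(1-K)+\rho B^2$. For $\re\tau\geq0$ it is at least $n^{-4}+\frac12\re\tau$. Hence the operators
$$
\cR_n(\tau)=\big(X_n+\tau(1-K)+\rho B^2\big)^{-1},\qquad Y_n(\tau)=\rho\,B\,\cR_n(\tau)\,B
$$
are defined and holomorphic near $\overline\Omega$. We have $\|\cR_n\|\leq n^4$ on $\overline\Omega$, and $\|\cR_n(\tau_1)\|\leq2/\epsilon$. By (\ref{schatten}) and H\"older's inequality, $Y_n$ is holomorphic with values in the Hilbert--Schmidt operators. Adding the damping term $\rho B^2$ to obtain a bounded function of $\tau$ is a standard device in the theory of dissipative operators \cite{gk}.

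\begin{lemma}\label{lem:HS}
On $\overline\Omega$ we have $\|Y_n\|\leq1$. For large $n$,
$$
\int_{\partial\Omega}\|Y_n\|_2^2\,d\nu\leq2\kappa\log n+C' .
$$
\end{lemma}

\begin{proof}
Let $h\in L^2(M)$ and $w=\cR_nBh$. Taking real parts in $\langle Y_nh,h\rangle=\rho\langle w,\cR_n^{-1}w\rangle$ gives
\begin{equation}\label{energy}
\re\langle Y_nh,h\rangle=\|Y_nh\|^2+\rho\,n^{-4}\|w\|^2+\rho\,(\re\tau)\langle(1-K)w,w\rangle .
\end{equation}
In particular $\|Y_nh\|^2\leq\re\langle Y_nh,h\rangle$ on $\overline\Omega$, so $\|Y_n\|\leq1$.

Write $P=P_{n^8}$. By (\ref{schatten}),
$$
\|Y_n(1-P)\|_2\leq n^4\,\|B\|_4\,\|B(1-P)\|_4\leq C .
$$
Therefore $\|Y_n\|_2^2\leq\varphi_n+C$ on $\overline\Omega$, where
$$
\varphi_n(\tau)=\sum_{\lambda_j\leq n^8}\re\langle Y_n(\tau)e_j,e_j\rangle .
$$
This function is harmonic near $\overline\Omega$, so its integral against $\nu$ equals $\varphi_n(\tau_1)$.

From here on all operators are evaluated at $\tau_1$. There $\|Y_n\|_2\leq C'$, so (\ref{energy}) gives
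$$
\varphi_n(\tau_1)\leq\rho\big(n^{-4}+\tfrac32\epsilon\big)\,\|\cR_nBP\|_2^2+C' .
$$
With $R_n=(X_n+\tau_1)^{-1}$, which has norm at most $1/\epsilon$, the resolvent identities read
$$
\cR_n=R_n+\cR_n(\tau_1K-\rho B^2)R_n,\qquad R_n=\big(1+R_n(X-X_n)\big)(X+\tau_1)^{-1}.
$$
The operator $\tau_1K-\rho B^2$ is the product of a bounded operator with $B$, so its norm $\|\cdot\|_4$ is finite. By H\"older's inequality,
$$
\|\cR_nBP\|_2\leq\Big(1+\frac2{n\epsilon}\Big)\|(X+\tau_1)^{-1}BP\|_2+C' .
$$
For large $n$ we conclude that $\varphi_n(\tau_1)\leq2\rho\,U_n(\tau_1)\log n+C'\leq2\kappa\log n+C'$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of theorem \ref{thmA}]
Suppose that $\sigma(M)\neq0$. The hypothesis does not depend on the orientation, so we may assume that $\sigma(M)>0$.

For $\tau$ near $\overline\Omega$ define an operator on $\cH$ by
$$
T_n(\tau)(c,\psi)=\Big(J\big(Q(\tau)(c,\psi),\textstyle\int\psi\mu\big),\ \ \psi-Y_n(\tau)\big[\rho^{-1}\ell(\tau)c+(1+\rho^{-1}\tau Z(\tau))\psi\big]\Big).
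$$
To interpret it, use (\ref{aX}) to rewrite equation (\ref{transportn}) as
\begin{equation}\label{rewrite}
f=\cR_n(\tau)B\big[\ell(\tau)c+(\rho+\tau Z(\tau))\psi\big],\qquad \psi=Bf .
\end{equation}
If $(c,f)$ solves (\ref{transportn}), applying $B$ to the first of these equations gives
\begin{equation}\label{meaning}
T_n(\tau)(c,Bf)=\Big(J\big(\Pi\beta,\textstyle\int f\mu\big),\ 0\Big).
\end{equation}
Conversely, suppose that the second component of $T_n(\tau)(c,\psi)$ is zero, and define $f$ by the first equation in (\ref{rewrite}). Then $Bf=\psi$, so $(c,f)$ solves (\ref{transportn}).

Write $1-T_n(\tau)$ as a block matrix on $\cC\oplus L^2(M)$. Three of its blocks have rank at most $\dim\cC$ and norm at most $C'$, since $\|Y_n\|\leq1$. The fourth is $Y_n(1+\rho^{-1}\tau Z)$. As $|\tau|\leq2\rho$ on $\overline\Omega$, we get there
\begin{equation}\label{HST}
\|1-T_n(\tau)\|_2^2\leq C_0^2\,\|Y_n(\tau)\|_2^2+C' .
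\end{equation}
The function $F_n=\det_2T_n$ is holomorphic near $\overline\Omega$. We evaluate the limit of $F_n(\tau_1)$ in two ways.

\medskip
\noindent{\bf The limit is not zero.}
At the point $\tau_1$ define $\cR_\infty$, $Y_\infty$ and $T_\infty$ by the same formulas, with $X$ in place of $X_n$. The discussion above applies to them, with (\ref{transport}) in place of (\ref{transportn}). Since $\tau_1\notin\Sigma$, proposition \ref{prop:generic} shows that $T_\infty(\tau_1)$ is injective. It is a compact perturbation of the identity, so it is invertible. Now $\cR_n(\tau_1)\to\cR_\infty(\tau_1)$ in operator norm, because $\|X_n-X\|\to0$. By (\ref{schatten}), $\|T_n(\tau_1)-T_\infty(\tau_1)\|_2\to0$. Hence
$$
F_n(\tau_1)\longrightarrow{\det}_2T_\infty(\tau_1)\neq0 .
$$

\noindent{\bf The limit is zero.}
By theorem \ref{thm:carleman} and (\ref{HST}),
$$
\log|F_n|\leq\tfrac12C_0^2\|Y_n\|_2^2+C'\qquad\text{on }\partial\Omega .
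$$
Let $\gamma_n=i\big(I_n\cap[\rho/2,3\rho/2]\big)$. For $\tau\in\gamma_n$, proposition \ref{prop:axis} and (\ref{meaning}) provide a unit vector whose image under $T_n(\tau)$ has norm at most $Cn^{-1/32}$. So either $F_n(\tau)=0$ or $\|T_n(\tau)^{-1}\|\geq n^{1/32}/C$. In both cases theorem \ref{thm:carleman} gives
$$
\log|F_n|\leq\tfrac12C_0^2\|Y_n\|_2^2+C'-\tfrac1{32}\log n\qquad\text{on }\gamma_n .
$$
On the segment $i[\rho/2,3\rho/2]$ the measure $\nu$ has a continuous density and mass at least $\frac23$. The indicator function of $\Gamma_n$ converges weakly to $\frac12$ on $[0,2]$, and the measure of $\Gamma_n\setminus I_n$ tends to zero. Hence $\nu(\gamma_n)\geq\frac14$ for large $n$. Since $\log|F_n|$ is subharmonic, lemma \ref{lem:HS} yields
$$
\log|F_n(\tau_1)|\leq\int_{\partial\Omega}\log|F_n|\,d\nu\leq\Big(C_0^2\kappa-\frac1{128}\Big)\log n+C'=-\frac{\log n}{256}+C' .
$$
Thus $F_n(\tau_1)\to0$. This contradiction proves that $\sigma(M)=0$.
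\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}]
The manifold has Euler characteristic $2+p+q-2k$ and signature $p-q$. By theorem \ref{thmA} the condition $p=q=k-1$ is necessary.

For the converse we use example 3 of section \ref{sec:geod}. The open book with page $\Sp^1\times\mathbb D^2$ and trivial monodromy is $\Sp^1\times\Sp^3$. Consider also the page $\Sp^2\times[0,1]$, with the monodromy that rotates the spheres about a fixed axis by an angle increasing from $0$ to $2\pi$. This open book is the non trivial $\Sp^2$-bundle over $\Sp^2$, that is $\CP^2\#\overline{\CP}{}^2$. A boundary connected sum of pages produces the connected sum of the open books. Take $p+1$ solid tori and $p$ copies of $\Sp^2\times[0,1]$, and join the two boundary spheres of the $j$-th copy to the $j$-th and the $(j+1)$-th solid torus respectively. The result is an open book decomposition of $p\,\CP^2\#p\,\overline{\CP}{}^2\#(p+1)(\Sp^1\times\Sp^3)$ whose binding consists of $p+1$ tori.
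\end{proof}

We close with a comment on the role of the volume. For an arbitrary geodesible vector field on a 4-manifold, $W$ can still be defined from any volume form, and it is still divergence free. But the flow of $X$ then preserves only the direction of $W$, and it no longer acts unitarily on $L^2(M)$. Both the rounding of the spectrum in section \ref{sec:axis} and lemma \ref{lem:HS} rely on unitarity. We do not know whether theorem \ref{thmA} holds without an invariant volume.

\end{document}
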